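\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\noindent{\it Step #1:} #2}

\title{Many stable periodic orbits for delay differential equations\\ with unimodal feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $y'(t)=-ay(t)+bf(y(t-1))$ is known to have a stable periodic orbit if it is close to a discontinuous equation with a periodic solution of a special type. We remove the transversality hypothesis from this theorem. Then we prove two theorems in which no periodic solution is assumed, and the second needs no discontinuous equation either. For the Mackey--Glass nonlinearity $f(\xi)=\xi/(1+\xi^n)$ with large $n$ we obtain a stable periodic orbit whenever $b\ge 300a$, where earlier analytic proofs required $b>ae^a$. For every fixed $n>2$ and every large ratio $b/a$, the number of coexisting stable periodic orbits grows at least linearly with $a$. The bound $n>2$ is optimal. The same growth is proved for $f(\xi)=\xi e^{-\xi}$. The proofs use no computer assistance.
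\end{abstract}

\section{Introduction}

We study the delay differential equation
\begin{equation}\label{Ef}\tag{$E_f$}
y'(t)=-ay(t)+bf(y(t-1)),
\end{equation}
where $a,b>0$ and the feedback $f$ is hump-shaped. The standard examples are
\begin{equation}\label{proto}
f(\xi)=\frac{\xi^k}{1+\xi^n}\qquad\text{and}\qquad f(\xi)=\xi^ke^{-\xi^n}\qquad(k>0,\ n>0).
\end{equation}
They contain the model of Mackey and Glass \cite{MG} (the first function with $k=1$), Lasota's $\xi^ke^{-\xi}$, and the nonlinearity $\xi e^{-\xi}$ of Nicholson's blowflies equation \cite{GBN}.

Simulations of these equations show chaos and coexisting attractors \cite{DH,LML}. Chaos has recently been proved, with computer assistance, for particular parameters of the Mackey--Glass equation \cite{HLM}. The closest earlier results on stable periodic orbits are those of Bartha, Krisztin and V\'igh \cite{BKV} and of Benedek, Krisztin and Szczelina \cite{BKS}; see also \cite{AP,BK,Kr}. They compare \eqref{Ef} with
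\begin{equation}\label{Eg}\tag{$E_g$}
x'(t)=-cx(t)+dg(x(t-1)),\qquad d>c>0,
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[(F)] $f:[0,\infty)\to[0,1]$ is continuous, $C^1$ on $(0,\infty)$, and $f(0)=0$.
\item[(G)] $g:[0,\infty)\to[0,1]$ is $C^1$ on $(0,1)$, where $g'$ is positive, and $g'$ is bounded near $1$. Moreover $g(0)=g(0+)=0$, and $g=0$ on $(1,\infty)$.
\item[(P1)] Equation \eqref{Eg} has a positive periodic solution $p$ with $p(0)=1$ and $p>1$ on $[-1,0)$.
\item[(P2)] If $p(t)=1$, then $p(t-1)\ne g^{-1}(c/d)$.
\end{itemize}
Let $\omega_p$ be the minimal period of $p$, let $m=[\omega_p]$ be its integer part, and fix $0<\kappa_1<\min p$, $\kappa_2>\max p$. Write $\|u\|_I=\sup_I|u|$. The main theorem of \cite{BKS} gives a stable periodic orbit of \eqref{Ef} if these four hypotheses hold and, for a small $\eps>0$,
\begin{itemize}
\item[(1)] $|a-c|<\eps$ and $|b-d|<\eps$,
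\item[(2)] $\|f-g\|_{[\kappa_1,1-\eps]\cup[1+\eps,\kappa_2]}<\eps$,
\item[(3)] $\|f'\|_{[1+\eps,\kappa_2]}\,\|f'\|_{[\kappa_1,\kappa_2]}^m<\eps$.
\end{itemize}
For \eqref{proto} this requires $n$ to be large, depending on both $c$ and $d$. In particular, $\xi e^{-\xi}$ is not covered, as \cite{BKS} points out. Moreover, (P1) has to be verified. The analytic verifications in \cite{BKV,BKS} require $d>c/g(e^{-c})$, that is, $d>ce^c$ in the Mackey--Glass case. For that case \cite{Kr} adds a thin region $c<d<c+\eps_0(c)$. Further individual parameter values were treated by computer.

We first show that (P2) is superfluous, and that (3) can be dropped if $p$ crosses the level $1$ transversally, in the following sense.
\begin{itemize}
\item[(T)] If $p(t)=1$, then $p(t-1)\ne1$ and $p'(t)\neq0$.
\end{itemize}
We call $f$ \emph{$\eps$-close to $g$} if it satisfies (F), is nondecreasing up to some point and nonincreasing after it, and
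\[
|f-g|+|f'-g'|<\eps\quad\text{on }[\eps,1-\eps]\cup[1+\eps,1/\eps].
\]
A \emph{stable} periodic orbit is hyperbolic, orbitally stable, and exponentially attractive with asymptotic phase.

\begin{theorem}\label{thmA}
Assume (G) and (P1). For every $\delta>0$ there is an $\eps>0$ with the following property. Suppose that (F) and (1) hold, and that either
\begin{itemize}
\item[(i)] (2) and (3) hold, or
\item[(ii)] (T) holds and $f$ is $\eps$-close to $g$.
\end{itemize}
Then \eqref{Ef} has a stable periodic solution $q:\R\to(\kappa_1,\kappa_2)$ with minimal period $\omega_q$ such that $|\omega_q-\omega_p|<\delta$ and $\|q-p\|_{[-1,\omega_p+1]}<\delta$. Its orbit attracts all initial functions with values in $[1+\eps,\kappa_2]$, and $\omega_q$ depends continuously on $(a,b)$.
\end{theorem}

Our two main results do not assume (P1). The first replaces the exponential lower bound for $b$ by a linear one.

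\begin{theorem}\label{thmB}
Assume (G). There are $\rho_g>1$ and $K_g>0$ such that for all $\rho\ge\rho_g$ and $a_0>0$ there exist $\eps,\kappa>0$ with the following property. If $f$ is $\eps$-close to $g$, $a\ge a_0$ and $b=\rho a$, then \eqref{Ef} has at least $\max\{1,[\kappa a]\}$ stable periodic orbits, provided that
\[
\int_0^1\frac{g(\xi)}{\xi^2}\,d\xi=\infty\qquad\text{or}\qquad|a-\log\rho|\ge K_g .
\]
If $g(\xi)=\xi$ on $[0,1)$, one can take $\rho_g=300$, and for every $\rho\ge4$ the conclusion holds with a suitable $a_0$.
\end{theorem}

The second main result dispenses with $g$ altogether. It only asks that $f$ decay faster than $1/\xi$.
\begin{itemize}
\item[(H)] $f:[0,\infty)\to[0,\infty)$ is continuous, positive and $C^1$ on $(0,\infty)$, $f(0)=0$, and $f'\ge0$ on some interval $(0,\xi_0)$. As $\xi\to\infty$, we have $f'(\xi)=O(\xi^{-2})$ and $\xi f'(\xi)/f(\xi)\to-\nu$, where $1<\nu\le\infty$.
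\end{itemize}

\begin{theorem}\label{thmC}
Assume (H). There are $\rho_f>1$ and $\kappa>0$ such that, for all $a>0$ and $b\ge\rho_fa$, Equation \eqref{Ef} has at least
\[
\left[\frac{\kappa a}{\log^2(b/a)}\right]
\]
stable periodic orbits.
\end{theorem}

Hypothesis (H) holds for $\xi^ke^{-\xi^n}$ with arbitrary $k,n>0$, and for $\xi^k/(1+\xi^n)$ with $n>k+1$. For the Mackey--Glass equation we obtain the following.

\begin{corollary}\label{corMG}
Let $f(\xi)=\xi/(1+\xi^n)$ and $b=\rho a$.
\begin{itemize}
\item[(i)] For all $\rho\ge300$ and $a_0>0$ there is an $n_0$ such that \eqref{Ef} has a stable periodic orbit whenever $n\ge n_0$ and $a\ge a_0$.
\item[(ii)] Let $n>2$ and let $\rho$ be sufficiently large, or let $\rho\ge4$ and let $n$ be sufficiently large. Then the number of stable periodic orbits grows at least linearly as $a\to\infty$.
\item[(iii)] If $n\le2$ or $\rho\le1$, there is no nonnegative periodic orbit.
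\end{itemize}
\end{corollary}

Part (iii) is well known. It shows that the range $n>2$ is optimal, and that the range $b\ge300a$ is optimal up to the constant. We do not know whether (i) holds for every $\rho>1$, or whether the bounded interval of values of $a$ excluded in Theorem \ref{thmB} can be removed. Unlike \cite{BKS}, we give no explicit values of $\eps$ and $n_0$.

The proofs of Theorems \ref{thmB} and \ref{thmC} rest on the old observation that an $\omega$-periodic solution for the delay $\tau$ is also a solution for each delay $\tau+j\omega$, $j\in\N$. Yanchuk and Perlikowski \cite{YP} explained how this produces many coexisting orbits. Sieber, Wolfrum, Lichtner and Yanchuk \cite{SWLY} gave a criterion for their stability at large $j$, based on a characteristic function of two variables, and noted that it can usually be checked only numerically. We use such a function as well. The new point is that, for suitable orbits of \eqref{Ef}, the characteristic equation is a small perturbation of
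\[
\mu=\alpha_0+\alpha_1\mu^{-j}+\alpha_2\mu^{-2j},\qquad \alpha_0\ge0,\quad\alpha_1,\alpha_2>0,\quad\alpha_0+\alpha_1+\alpha_2=1 .
\]
The right-hand side is an average, and this gives stability for all $j$ at once. For $j\ge1$ the period is shorter than the delay, so these orbits are not of the type (P1).

Stable rapidly oscillating solutions were found earlier for specially constructed nonlinearities \cite{IL,St}. The return map of Section \ref{sec3} is that of \cite{BKV,BKS}. The construction in Section \ref{sec5} is in the spirit of Kashchenko's large parameter method for compactly supported nonlinearities \cite{Ka}.

\section{Preliminary results}\label{sec2}

Let $\N_0=\N\cup\{0\}$ and $\mathcal C=C([-1,0],\R)$, and write $y_t(s)=y(t+s)$. Solutions of \eqref{Eg} are absolutely continuous and satisfy the equation almost everywhere. Periodic orbits are always nonconstant.

We use two standard facts; see \cite[Chapters XIII--XIV]{DVLGW} and \cite[Chapters 8 and 10]{HVL}. The nonzero spectrum of the linearized period map consists of eigenvalues, the Floquet multipliers. A periodic orbit is stable if the multiplier $1$ is algebraically simple and all others lie in the open unit disc; this is the case if the derivative of a Poincar\'e map at the orbit has norm less than $1$.

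With $\rho=b/a$ and $\tau=a$, the substitution $y(t)=x(at)$ turns \eqref{Ef} into
\begin{equation}\label{resc}
x'(t)=-x(t)+\rho f(x(t-\tau)).
\end{equation}
Throughout, $B=\rho e^\tau$. Let $q$ be a positive periodic solution of \eqref{resc} with minimal period $\omega>\tau$. We call $q$ \emph{fully stable} if, for every $j\in\N_0$, it is stable as a solution of \eqref{resc} with $\tau$ replaced by $\tau+j\omega$.

Fix $t_*\in\R$, and let $X=C([t_*-\tau,t_*],\mathbb C)$. For $z\in\mathbb C$ and $\phi\in X$, extend $\phi$ to a function $V$ by
\begin{equation}\label{V}
V(t)=\phi(t_*)+zB\int_{t_*-\tau}^{t-\tau}f'(q(u))V(u)\,du\qquad(t\ge t_*).
\end{equation}
For $z=1$ this is the variational equation along $q$, written for $V=e^tv$. Define
\[
(U(z)\phi)(t)=e^{-\omega}V(t+\omega),\qquad\ell(z)\phi=e^{-\omega}V(t_*+\omega),\qquad N(z)\phi=U(z)\phi-(\ell(z)\phi)\one,
\]
where $\one\in X$ is the constant function $1$. By the method of steps, these operators are polynomials in $z$ whose coefficients are real operators.

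\begin{proposition}\label{crit}
Consider a sequence of such periodic solutions, where $f,\rho,\tau,t_*$ may vary along the sequence. Suppose that, uniformly for $|z|\le2$,
\[
\|\ell(z)\|=O(1),\qquad\|N(z)\|=o(1),\qquad\ell(z)\one=\alpha_0+\alpha_1z+\alpha_2z^2+o(1),
\]
with real sequences $\alpha_0,\alpha_1,\alpha_2$ such that $\alpha_0\ge0$, $\liminf\alpha_1>0$ and $\limsup(\alpha_0+\alpha_1)<1$. Then all but finitely many of the solutions are fully stable.
\end{proposition}

\begin{proof}
{\it Step 1:} A characteristic function.

Far enough along the sequence, $\|wN(z)\|\le1/2$ for $|w|,|z|\le2$. Set $\Psi(w,z)=w\ell(z)(I-wN(z))^{-1}$ and $F(w,z)=\Psi(w,z)\one$. Then
\begin{equation}\label{left}
\Psi(w,z)(I-wU(z))=w(1-F(w,z))\ell(z).
\end{equation}
If $\phi=wU(z)\phi\ne0$, then $\phi=w(\ell(z)\phi)(I-wN(z))^{-1}\one$. Hence $\ell(z)\phi\ne0$, $F(w,z)=1$, and $\phi$ is unique up to a scalar factor. The restriction $\phi_0\in X$ of $e^tq'(t)$ is such a vector for $w=z=1$. Therefore $F(1,1)=1$.

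The function $F$ is holomorphic, has real Taylor coefficients, and differs from $w(\alpha_0+\alpha_1z+\alpha_2z^2)$ by $o(1)$ on $|w|,|z|\le2$. By Cauchy's estimates,
\begin{equation}\label{exp}
F(w,z)=\alpha_0w+\alpha_1wz+\alpha_2wz^2+\sum_{k,l\ge0}r_{kl}w^kz^l,\qquad\sum_{k,l\ge0}(1+k+l)^2|r_{kl}|=o(1).
\end{equation}
As $F(1,1)=1$, there is an $\eta>0$ such that eventually $\alpha_1,\alpha_2\ge\eta$.

\step{2}{If $|w|,|z|\le1$ and $F(w,z)=1$, then $w=z=1$.}

For $|\zeta|\le1$ let $\Delta(\zeta)=1-\operatorname{Re}\zeta$, so that $2\Delta(\zeta)=|1-\zeta|^2+(1-|\zeta|^2)$. Put $D=\Delta(wz)+\Delta(wz^2)$. Then $1-|w|^2$ and $1-|z|^2$ are at most $2D$, and
\[
|1-z|\le|1-wz^2|+|1-wz|\le2\sqrt{2D},\qquad|1-w|\le|1-wz|+|1-z|\le3\sqrt{2D}.
\]
Consequently $|1-w^kz^l|\le3(k+l)\sqrt{2D}$ and $1-|w^kz^l|^2\le2(k+l)D$. Thus $\Delta(w^kz^l)\le10(k+l)^2D$. The coefficients in \eqref{exp} are real and add up to $1$, so
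\[
\operatorname{Re}(1-F)=\alpha_0\Delta(w)+\alpha_1\Delta(wz)+\alpha_2\Delta(wz^2)+\sum r_{kl}\Delta(w^kz^l)\ge(\eta-o(1))D.
\]
Hence $F=1$ forces $D=0$, that is, $w=z=1$.

\step{3}{The multipliers.}

Let $\mu$ with $|\mu|\ge1$ be a multiplier for the delay $\tau+j\omega$. An eigenfunction extends to a solution $v$ of the variational equation on $\R$ with $v(t+\omega)=\mu v(t)$. Put $w=1/\mu$. Since $v(t-\tau-j\omega)=w^jv(t-\tau)$, the function $V=e^tv$ satisfies \eqref{V} with $z=w^j$. Its restriction $\phi\in X$ determines $v$, and $\phi=wU(w^j)\phi$. By Steps 1 and 2, $\mu=1$ and $v$ is a multiple of $q'$.

Suppose that the multiplier $1$ is not algebraically simple. Then the variational equation has a solution $u$ on $\R$ with $u(t+\omega)=u(t)+q'(t)$, and so $u(t-\tau-j\omega)=u(t-\tau)-jq'(t-\tau)$. Let $\phi_1\in X$ be the restriction of $e^tu(t)$. Comparing the equation for $e^tu$ with the $z$-derivative of \eqref{V} gives
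\[
\phi_1+\phi_0=U(1)\phi_1-jU'(1)\phi_0 .
\]
By \eqref{left}, $\Psi(1,1)$ vanishes on the range of $I-U(1)$. Hence $\Psi(1,1)(\phi_0+jU'(1)\phi_0)=0$. Now apply \eqref{left} to $\phi_0$, put $z=w^j$, and differentiate at $w=1$. We obtain
\[
\bigl(F_w(1,1)+jF_z(1,1)\bigr)\,\ell(1)\phi_0=0 .
\]
This is impossible, because $\ell(1)\phi_0\ne0$ and both partial derivatives are positive by \eqref{exp}. None of the smallness requirements above depends on $j$.
\end{proof}

\begin{lemma}\label{count}
Fix $f$ and $\rho$. Let $0<\tau_1<\tau_2$, $0<\omega_1<\omega_2$, and
\[
I_j=[\tau_1+j\omega_1,\ \tau_2+j\omega_2]\qquad(j\in\N_0).
\]
Suppose that for each $j$ and each $a\in I_j$, Equation \eqref{resc} has, for some $\tau$, a fully stable solution whose minimal period $\omega$ satisfies $\tau+j\omega=a$. Then \eqref{Ef} with $b=\rho a$ has a stable periodic orbit for every $a\in\bigcup_jI_j$. For $a\ge\tau_1$ it has at least $[(a-\tau_1)(\omega_1^{-1}-\omega_2^{-1})]$ stable periodic orbits.
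\end{lemma}

\begin{proof}
Each $j$ with $a\in I_j$ gives a stable orbit. As $\tau<\omega$, we have $j=[a/\omega]$, so different $j$ give different orbits. Finally, $a\in I_j$ whenever $(a-\tau_1)/\omega_2\le j\le(a-\tau_1)/\omega_1$.
\end{proof}

\section{Periodic orbits near the limiting equation}\label{sec3}

In this section we assume (G) and (P1), and prove Theorem \ref{thmA}. By (P1), $p(t)=e^{-ct}$ on an interval $[-h',1]$ with $h'>0$, and $\omega_p>2$. Fix $h\in(0,1/4)$ so small that, with $\zeta=e^{ch}$,
\begin{equation}\label{h}
p(t)=e^{-ct}\ \text{ on }[-2h,1],\qquad p>\zeta\ \text{ on }[-1-2h,-h),\qquad\omega_p+h<m+1 .
\end{equation}
The next lemma replaces the estimates of \cite{BKS} that use (P2).

\begin{lemma}\label{conv}
Let $t_1\in\{-h,0\}$, and let $a_i,b_i,f_i$ satisfy (F), (1), (2) with $\eps_i\to0$. Let $y^i$ be solutions of the corresponding equations for $t>t_1$, with values in $[1+\eps_i,\kappa_2]$ on $[t_1-1,t_1]$, and with $y^i(t_1)\to p(t_1)$. Then $y^i\to p$ uniformly on compact subsets of $[t_1,\infty)$. Moreover, $(y^i)'\to p'$ uniformly on compact subsets of $\{t>t_1:p(t-1)\ne1\}$.
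\end{lemma}

\begin{proof}
We claim that every level set of $p$ has measure zero. This is clear in $[0,1]$. Suppose it is true in $[0,j]$. At almost every $t\in[1,j+1]$ with $p(t)=\xi$ we have $p'(t)=0$, and therefore $dg(p(t-1))=c\xi>0$. Since $g$ takes each positive value at most twice, these $t$ form a null set. The claim follows by induction.

On $[t_1,t_1+1]$ we have $f_i(y^i(t-1))\to0$ uniformly, so $y^i\to p$ there. If $y^i\to p$ uniformly on $[t_1,t_1+j]$, then $f_i(y^i(t))\to g(p(t))$ at each point of this interval with $p(t)\ne1$. By the claim, this holds almost everywhere. The variation-of-constants formula and bounded convergence give uniform convergence on $[t_1,t_1+j+1]$. The statement about derivatives follows from the equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We take $\eps$ small. Then (2) holds in case (ii) as well. Constants $C$ do not depend on $\eps,a,b,f$.

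\step{1}{A return map.}

Let
\[
S=\{\psi\in\mathcal C:\ \psi(0)=\zeta,\ \sqrt\zeta\le\psi\le\kappa_2\}.
\]
For $\psi\in S$ let $y$ be the solution with $y_{-h}=\psi$. By Lemma \ref{conv}, $y\to p$ on $[-h,2\omega_p]$ as $\eps\to0$, uniformly in $\psi,a,b,f$. By \eqref{h}, it follows that $y>\zeta$ on $[\omega_p-1-2h,\omega_p-2h]$, that $y(\omega_p)<\zeta$, and that
\[
y'\le-c/2\quad\text{on }[\omega_p-2h,\omega_p].
\]
So there is a unique $\omega(\psi)\in(\omega_p-h,\omega_p+h)$ with $y(\omega(\psi)-h)=\zeta$, and $\omega(\psi)\to\omega_p$ as $\eps\to0$. The segment $R\psi=y_{\omega(\psi)-h}$ lies in $S$ and has values in $[\zeta,\kappa_2)$.

\step{2}{$R$ is a contraction.}

Let $y,\tilde y$ belong to $\psi,\tilde\psi\in S$, and put $E=\|y-\tilde y\|_{[-h,\omega_p]}$. Then $|\omega(\psi)-\omega(\tilde\psi)|\le2E/c$. Since $|y'|\le C$, we get $\|R\psi-R\tilde\psi\|\le CE$. The difference $v=y-\tilde y$ solves
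\[
v'(t)=-av(t)+b\alpha(t-1)v(t-1),\qquad\alpha(t)=\int_0^1f'\bigl(\vartheta y(t)+(1-\vartheta)\tilde y(t)\bigr)\,d\vartheta,
\]
and $v(-h)=0$. Let $\Lambda$ bound the integral of $|\alpha|$ over each unit subinterval of $[-h,m-h]$. Then $m+1$ applications of the variation-of-constants formula give
\begin{equation}\label{E}
E\le b\|f'\|_{[1+\eps,\kappa_2]}(1+b\Lambda)^m\|\psi-\tilde\psi\|.
\end{equation}
In case (i) take $\Lambda=\|f'\|_{[\kappa_1,\kappa_2]}$. By (2) and the mean value theorem on $[1-\eps,1+\eps]$, we have $\Lambda\ge1$. So (3) and \eqref{E} give $E\le C\eps\|\psi-\tilde\psi\|$.

In case (ii), $p-1$ has finitely many zeros in $[-h,m-h]$. By (T) and Lemma \ref{conv}, on a fixed neighbourhood of each zero the function $Y=\vartheta y+(1-\vartheta)\tilde y$ is monotone, with $|Y'|\ge C^{-1}$. The total variation of $f$ is at most $2$, so the integral of $|f'(Y)|$ over this neighbourhood is at most $2C$. Outside these neighbourhoods, $Y$ stays in a fixed compact subset of $(0,\infty)\setminus\{1\}$, where $|f'|\le C$. Hence
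\begin{equation}\label{L1}
\int_{-h}^{m-h}|f'(Y(t))|\,dt\le C .
\end{equation}
We can therefore take $\Lambda=C$, and again $E\le C\eps\|\psi-\tilde\psi\|$. In both cases $R$ has Lipschitz constant at most $1/2$ for small $\eps$.

\step{3}{The periodic orbit.}

The fixed point of $R$ gives a periodic solution $q$, whose period $\omega_q$ tends to $\omega_p$ as $\eps\to0$. Thus $q\to p$ locally uniformly on $\R$. The fixed point is interior to $S$ relative to the hyperplane $\psi(0)=\zeta$, which $q$ crosses transversally. So $R$ is a Poincar\'e map near this point, and $q$ is stable. By the uniform contraction principle, the fixed point and $\omega_q$ depend continuously on $(a,b)$.

Every period of $q$ exceeds $1$, since $q>1$ on $[-1-h,-h]$ and $q(1)<1$. If $\omega_q/l$ with $l\ge2$ were a period along a sequence $\eps\to0$, then $l$ would be bounded, and $p$ would have a period $\omega_p/l$ with $l\ge2$. Hence $\omega_q$ is minimal.

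\step{4}{Region of attraction.}

The orbit attracts $S$. A solution with initial values in $[1+\eps,\kappa_2]$ satisfies $y'\le-a+b\eps<0$ until it reaches $1+\eps$. Shift this time to $0$. By Lemma \ref{conv} with $t_1=0$ and the argument of Step 1, a later segment of the solution lies in $S$.
\end{proof}

\section{Property (S): an analytic proof}\label{sec4}

We now prove Theorem \ref{thmB}, working in the time scale of \eqref{resc}. Assume (G), put $g_1=g(1-)$, and let $p$ solve
\[
p'(t)=-p(t)+\rho g(p(t-\tau))\quad(t>\tau),\qquad p(t)=e^{-t}\quad(0\le t\le\tau).
\]
Suppose that there is a $t_0>\tau$ with
\begin{equation}\label{simple}
p<1\ \text{ on }(0,t_0),\qquad p'(t_0)>0,\qquad p>1\ \text{ on }(t_0,t_0+\tau].
\end{equation}
Then $p'=-p$ from time $t_0+\tau$ until one delay after $p$ returns to $1$. This return time is the minimal period $\omega_p$ of $p$, and $\omega_p>t_0+\tau$. After rescaling, (P1) and (T) hold with $c=\tau$, $d=\rho\tau$. Integration of $(e^tp)'$ gives
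\begin{equation}\label{period}
e^{\omega_p}=1+BM,\qquad M=\int_0^{t_0}e^ug(p(u))\,du .
\end{equation}

\begin{lemma}\label{small}
If $\beta=\rho g(e^{-\tau})>1$, then \eqref{simple} holds.
\end{lemma}

\begin{proof}
If $e^{-\tau}\le p<1$ on $(0,t_1)$ for some $t_1\ge\tau$, then $p'\ge\beta-p$ on $(\tau,t_1+\tau)$. Hence $p(t)\ge\beta-(\beta-e^{-\tau})e^{\tau-t}$ on that interval. Proceeding in steps from $t_1=\tau$, we find that $p$ reaches $1$ at a first time $t_0>\tau$, and that $p'\ge\beta-p$ on $(\tau,t_0+\tau)$. This implies \eqref{simple}.
\end{proof}

The following property will give full stability.
\begin{itemize}
\item[(S)] Condition \eqref{simple} holds with $t_0<2\tau$, and
\[
A:=\int_0^{t_0}g'(p(u))\,du-g_1-\frac{g_1}{p'(t_0)}>0 .
\]
\end{itemize}
Formally, $A$ is the integral of $g'(p)$ over a period, including the two jumps. Put
\[
J(t)=\int_0^te^ug(e^{-u})\,du,\qquad G(t)=\int_0^tg'(e^{-u})\,du .
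\]
Integration by parts gives $G(t)-g_1=J(t)-e^tg(e^{-t})$. We also have
\begin{equation}\label{second}
p(\tau+t)=e^{-t}\bigl(e^{-\tau}+\rho J(t)\bigr)\qquad(0\le t\le\tau).
\end{equation}
Since $(e^tp')'=-Bg'(e^{\tau-t})<0$, the function $e^tp'(t)$ strictly decreases on $(\tau,2\tau)$. Under (S) this gives $p'\ge p'(t_0)$ on $(\tau,t_0)$, and so $\int_\tau^{t_0}g'(p)\le g_1/p'(t_0)$. Therefore (S) implies
\begin{equation}\label{AM}
0<A\le G(\tau)-g_1<J(\tau)\le M .
\end{equation}

\begin{proposition}\label{full}
Fix $\rho$, and suppose that (S) holds for all $\tau\in[\tau_1,\tau_2]$. If $\eps$ is small and $f$ is $\eps$-close to $g$, then for each such $\tau$ Equation \eqref{resc} has a fully stable solution. Its minimal period $\omega_f(\tau)$ is continuous in $\tau$ and tends to $\omega_p(\tau)$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thmA}(ii) at each $\tau$ with $\kappa_2=\rho+1$, and pass to a finite cover of $[\tau_1,\tau_2]$. On overlaps the resulting orbits coincide, since they all attract the constant function $\kappa_2$. This defines $\omega_f$.

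For full stability it suffices to apply Proposition \ref{crit} to an arbitrary sequence with $\eps\to0$ and with convergent delays $\tau$. Let $p,t_0,\omega_p,A,M$ belong to the limiting delay $\bar\tau$. The periodic solutions $q$ tend to $p$, and their periods $\omega$ tend to $\omega_p$. Fix $h>0$ with $t_0+3h<2\bar\tau$ and $t_0+\bar\tau+3h<\omega_p$. Put
\[
t_*=\tau-h,\qquad I=[-h,t_0+h].
\]
On $[t_0+h,\omega-h]$ the values of $q$ lie in a fixed compact subset of $(1,\infty)$. So $f'(q)\to0$ uniformly there. As in \eqref{L1}, $\int_I|f'(q)|=O(1)$.

Gronwall's inequality, applied to \eqref{V}, now gives $|V|\le C\|\phi\|$ on $[t_*-\tau,t_*+\omega]$ for $|z|\le2$. Hence $\|\ell(z)\|=O(1)$. The increments of $V$ on $[t_*+\omega-\tau,t_*+\omega]$ involve $f'(q)$ only on $[\omega-h-\tau,\omega-h]\subset[t_0+h,\omega-h]$. Hence $\|N(z)\|=o(1)$.

Let $\phi=\one$. Since $I\subset[t_*-\tau,t_*+\tau]$, we have $V=1+zV_1$ on $I$, with $V_1$ real and independent of $z$. Thus
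\[
\ell(z)\one=e^{-\omega}\Bigl(1+zB\int_If'(q)+z^2B\int_If'(q)V_1\Bigr)+o(1).
\]

We claim that $\int_If'(q)\to A$. Outside the $r$-neighbourhoods of $0$ and $t_0$, we have $f'(q)\to g'(p)$ uniformly. On the $r$-neighbourhood of $t_1\in\{0,t_0\}$ write $f'(q)=(f\circ q)'/q'$. The integral over this neighbourhood differs from
\[
\frac{f(q(t_1+r))-f(q(t_1-r))}{p'(t_1)}
\]
by at most $2\max|1/q'-1/p'(t_1)|$, because $q$ is monotone there and $f$ has variation at most $2$. Pass to the limit along the sequence, using Lemma \ref{conv}, and then let $r\to0$. The two neighbourhoods contribute $-g_1$ and $-g_1/p'(t_0)$, which proves the claim.

With $\bar B=\rho e^{\bar\tau}$, we obtain from \eqref{period} that
\[
\alpha_0\to\frac1{1+\bar BM},\qquad\alpha_1\to\frac{\bar BA}{1+\bar BM}.
\]
By \eqref{AM}, the hypotheses of Proposition \ref{crit} hold.
\end{proof}

\begin{lemma}\label{check}
Let $0<\sigma<\tau$, and suppose that $p(\tau+\sigma)>1$ and $p(2\tau)>e^\sigma$. Then \eqref{simple} holds with $t_0<\tau+\sigma$, and
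\[
p'(t_0)>\rho g(e^{-\sigma})-1,\qquad e^{\omega_p}\le1+B\bigl(J(\tau)+\sigma e^{\tau+\sigma}\bigr).
\]
\end{lemma}

\begin{proof}
As $e^tp'$ strictly decreases on $(\tau,2\tau)$, the function $p$ first increases there and then possibly decreases. So it crosses $1$ at a unique $t_0\in(\tau,\tau+\sigma)$, with $p'(t_0)>0$, and $p>1$ on $(t_0,2\tau]$. Since $e^tp$ is nondecreasing, $p>1$ on $[2\tau,2\tau+\sigma]$ too. The two estimates follow from the equation and \eqref{period}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
{\it Step 1:} Reduction.

Suppose that (S) holds on $[\tau_1,\tau_2]$, and that $\omega_1=\omega_p(\tau_1)$ is smaller than $\omega_2=\omega_p(\tau_2)$. By Proposition \ref{full} and the intermediate value theorem for $\tau\mapsto\tau+j\omega_f(\tau)$, Lemma \ref{count} applies with $\omega_f(\tau_1),\omega_f(\tau_2)$ in place of $\omega_1,\omega_2$. Strict inequalities between these numbers persist for small $\eps$. So there are at least $[\kappa a]$ stable orbits for a suitable $\kappa>0$.

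If also $\rho g(e^{-\tau_1})>1$, then Lemma \ref{small}, Theorem \ref{thmA}(ii) and compactness give a stable orbit for all $a\in[a_0,\tau_1]$. Next, the inequality
\begin{equation}\label{overlap}
\tau_1+(j+1)\omega_1<\tau_2+j\omega_2
\end{equation}
says that $I_j$ and $I_{j+1}$ overlap. If it holds for one $j$, it holds for all larger $j$. Thus \eqref{overlap} with $j=0$ covers all $a\ge a_0$. With $j=1$ it covers all $a\ge a_0$ except possibly those between $\tau_2$ and a number close to $\tau_1+\omega_1$.

\step{2}{General $g$.}

We have $G(\infty)=\int_0^1g'(\xi)\xi^{-1}d\xi>g_1$. Fix $\tau_1>1$ with $G(\tau_1)>g_1$, and take $\sigma=1$. Let $\rho$ be large. Then $\rho g(e^{-\tau_1})>1$. Since $e^{-\tau}J(\tau)\to0$ as $\tau\to\infty$, there is a smallest $\tau_2>\tau_1$ with $\rho J(\tau_2)=e^{\tau_2+1}$. By \eqref{second}, Lemma \ref{check} applies for all $\tau\in[\tau_1,\tau_2]$, and
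\[
A\ge G(\tau_1)-g_1-\frac{g_1}{\rho g(1/e)-1}>0 .
\]
So (S) holds on $[\tau_1,\tau_2]$. With $C$ depending only on $g$, we have
\[
\omega_1\le\log\rho+C,\qquad\tau_2=\log\rho+\log J(\tau_2)-1\ge\log\rho-C,\qquad\omega_2>2\tau_2 .
\]
For large $\rho$ it follows that $\omega_2>\omega_1$ and that \eqref{overlap} holds with $j=1$. The remaining values of $a$ satisfy $|a-\log\rho|<K_g$ for a suitable $K_g$. If $J(\infty)=\int_0^1g(\xi)\xi^{-2}d\xi$ is infinite, then $\tau_2-\log\rho\to\infty$, and \eqref{overlap} holds with $j=0$.

\step{3}{The case $g(\xi)=\xi$.}

Here $J(t)=t$, $A=t_0-1-1/p'(t_0)$, and $p(2\tau)=e^{-2\tau}+\rho\tau e^{-\tau}$. The last expression decreases in $\tau$ for $\tau\ge1$.

For $\rho\ge300$ take $\sigma=0.005$, $\tau_1=1.005$ and $\tau_2=\log(7.65\rho)>7.7$. Then $\rho e^{-\tau_1}>1$, and for $\tau\in[\tau_1,\tau_2]$
\[
p(\tau+\sigma)>\rho\sigma e^{-\sigma}>1,\qquad p(2\tau)>\tau_2/7.65>1.006>e^\sigma .
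\]
Lemma \ref{check} gives $p'(t_0)>200$, so $A>\tau-1.005\ge0$. It also gives
\[
e^{\tau_1+\omega_1}\le\rho e^{2\tau_1}\bigl(\rho^{-1}e^{-\tau_1}+\tau_1+\sigma e^{\tau_1+\sigma}\bigr)<1.021\,e^{2.01}\rho<7.65\rho .
\]
Hence $\tau_1+\omega_1<\tau_2<\omega_2$, and \eqref{overlap} holds with $j=0$.

For $\rho\ge4$ take $\sigma=0.3$ and $[\tau_1,\tau_2]=[1.4,1.5]$. Since $e^\sigma<1.35$,
\[
p(\tau+\sigma)>\frac{0.22+1.2}{1.35}>1,\qquad p(2\tau)\ge e^{-3}+6e^{-1.5}>1.38>e^\sigma .
\]
By \eqref{second}, $t_0-\tau$ is the first positive root $t$ of $e^t=e^{-\tau}+\rho t$. Hence it increases with $\tau$, and $t_0-\tau\ge(1-e^{-1.4})/\rho>0.75/\rho$. Also $p'(t_0)>0.74\rho-1\ge0.49\rho$. Thus $A>0.4-1.3/\rho>0$, and (S) holds. Finally, $e^{\omega_p}=1+Bt_0+B^2(t_0-\tau)^2/2$ strictly increases with $\tau$. So $\omega_1<\omega_2$, and Step 1 gives the conclusion with $a_0=1/\kappa$.
\end{proof}

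\section{Periodic orbits without a limiting equation}\label{sec5}

In this section we assume (H) and prove Theorem \ref{thmC}. Fix $1<\lambda<\lambda'<\nu$ and $\xi_1\ge1$ with $\xi f'(\xi)\le-\lambda'f(\xi)$ for $\xi\ge\xi_1$. Then $f(\xi)\le C\min\{1,\xi^{-\lambda}\}$ for all $\xi>0$.

For large $\rho$ our solutions consist of high peaks separated by troughs. The troughs have the limiting shape
\[
p_\theta(t)=e^{-t}+r_\infty(t-\theta),\qquad r_\infty(t)=\frac{e^{\nu t}}{\nu+1}.
\]
If $\nu=\infty$, both $e^{\nu t}$ and $r_\infty(t)$ mean $0$ for $t<0$ and $\infty$ for $t>0$, and we set $f(\infty)=f'(\infty)=0$. Define
\[
M(\theta)=\int_\R e^tf(p_\theta(t))\,dt,\qquad A(\theta)=\int_\R f'(p_\theta(t))\,dt .
\]

\begin{lemma}\label{window}
The functions $M$ and $A$ are continuous. There is an interval $[\theta_1,\theta_2]$, $\theta_1<\theta_2$, on which $0<A<M$ and $M'>0$.
\end{lemma}

\begin{proof}
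We have $M(\theta)=e^\theta\int_\R e^vf(e^{-\theta-v}+r_\infty(v))\,dv$. The argument of $f$ is at least $C^{-1}e^{|v|}$, locally uniformly in $\theta$. So $M$ and $A$ are finite and continuous, $M>0$, and differentiation under the integral gives $M'=M-A$. For very negative $\theta$ we have $p_\theta\ge\xi_1$, and so $A(\theta)<0$. By the intermediate value theorem for $A/M$, it suffices to show that $A(\theta)>0$ for large $\theta$.

The negative part of $f'$ vanishes on $(0,\xi_0)$ and is $O(\xi^{-2})$. Fubini's theorem therefore gives
\[
D:=\int_0^\infty\frac{f'(\xi)}{\xi}\,d\xi=\int_0^\infty\frac{f(\xi)}{\xi^2}\,d\xi\in(0,\infty].
\]
If $\nu=\infty$, then $A(\theta)=\int_{e^{-\theta}}^\infty f'(\xi)\xi^{-1}d\xi\to D$. If $\nu<\infty$, split the integral for $A(\theta)$ at $t=\theta/2$, and substitute $t=\theta+v$ in the second part. The integrands converge to $f'(e^{-t})$ and $f'(r_\infty(v))$. For large $\theta$ their negative parts are at most $C\min\{1,e^{2t}\}$ and $C\min\{1,e^{-2\nu v}\}$, and vanish unless $e^{-t}\ge\xi_0/2$ and $r_\infty(v)\ge\xi_0/2$, respectively. By Fatou's lemma, $\liminf_{\theta\to\infty}A(\theta)\ge D+D/\nu>0$.
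\end{proof}

Fix such an interval. For large $\rho$ put $L=\log\rho$, and define $s>\log\xi_1$ by $\rho f(e^s)=1$. Then $s\to\infty$ as $\rho\to\infty$, and $\lambda s\le L+C$. By (H),
\begin{equation}\label{tail}
\rho f(e^{s-u})\le e^{\lambda u}\quad(u\le0),\qquad\lim_{\rho\to\infty}\rho f(e^{s-u})=e^{\nu u}\quad(u\ne0).
\end{equation}
Let
\[
\tau=s+\theta\quad(\theta_1\le\theta\le\theta_2),\qquad\tau_1=s+\theta_1,\quad\tau_2=s+\theta_2,\qquad K=\sqrt s,\qquad t_*=-K .
\]
Both $\tau-3K$ and $L-\tau-3K$ tend to infinity. Let $S$ be the compact convex set of real functions $\phi$ on $[t_*-\tau_2,t_*]$ with $\phi(t_*)=1$ and Lipschitz constant at most $s^{-2}$. Its elements satisfy $\phi=1+o(1)$.

For $\phi\in S$ let $x$ be the solution of \eqref{resc} with initial function $e^{-t}\phi(t)$. Put
\[
Q(t)=e^tx(t),\qquad\Phi(t)=\rho f(x(t-\tau)),\qquad Y(t)=e^tf(x(t)).
\]
Then $Q'(t)=e^t\Phi(t)=BY(t-\tau)>0$ for $t>t_*$. Below, $\rho$ is large, and all constants and $o(1)$ terms are uniform in $\phi$ and $\theta$.

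\begin{proposition}\label{return}
There is a continuous function $\omega$ on $S\times[\tau_1,\tau_2]$ with
\begin{equation}\label{omega}
\omega(\phi,\tau)=L+\tau+\log M(\theta)+o(1)
\end{equation}
such that $R(\phi,\tau)(t)=e^{-\omega}Q(t+\omega)$ defines a continuous map $R:S\times[\tau_1,\tau_2]\to S$. If $R(\phi,\tau)=\phi$, then $x$ is periodic with minimal period $\omega$.
\end{proposition}

\begin{proof}
{\it Step 1:} The descent.

For $t_*\le t\le\tau-K$ we have $x(t-\tau)=e^{s+\theta-t+o(1)}$. By \eqref{tail}, $Q'(t)\le Ce^{(\lambda+1)t}$ on $[t_*,\theta_1-1]$. Hence, for every sufficiently large constant $K_0$,
\begin{equation}\label{desc}
x\ge\xi_1,\qquad\tfrac12\le Q\le2,\qquad x'/x\le-\lambda/\lambda'\quad\text{a.e. on }[t_*-\tau,-K_0].
\end{equation}

\step{2}{The ascent.}

By \eqref{desc} and the choice of $\xi_1$, we have $\Phi'\ge\lambda\Phi$ almost everywhere on $[t_*,\tau-K_0]$. Write $x(t)=e^{-t}+r(t)$, so that $r(t)=\int_{t_*}^te^{u-t}\Phi(u)\,du$. On the same interval, $r\le\Phi/(\lambda+1)$, and therefore
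\begin{equation}\label{r}
r'=\Phi-r\ge\max\{\lambda r,\ \Phi/2\}.
\end{equation}
Since $\Phi\ge1$ on $[\theta_2+1,\tau-K_0]$, we have $r(\theta_2+2)\ge1/2$. By \eqref{r} we can now fix $K_0$ so large that
\begin{equation}\label{asc}
x(t)\ge C^{-1}e^{\lambda t},\qquad x'\ge\Phi/4\ge1/4\qquad\text{on }[K_0,\tau-K_0].
\end{equation}
From now on constants may depend on $K_0$.

Along any sequence $\rho\to\infty$ with $\theta\to\bar\theta$, \eqref{tail} gives $\Phi(t)\to e^{\nu(t-\bar\theta)}$ for $t\ne\bar\theta$. As $\Phi$ is increasing, it follows that
\begin{equation}\label{limit}
x(t)\to p_{\bar\theta}(t)\qquad(t\ne\bar\theta).
\end{equation}

\step{3}{The peak and the decay.}

By \eqref{desc}, $Y\ge C^{-1}$ on $[-K_0-1,-K_0]$. Hence $Q(\tau-K_0)\ge C^{-1}B$, and
\begin{equation}\label{peak}
x(t)\ge C^{-1}Be^{-t}\qquad(t\ge\tau-K_0).
\end{equation}
We have $Y(t)\le Ce^t$ for $t\le K_0$. By \eqref{asc}, $Y(t)\le Ce^{(1-\lambda^2)t}$ on $[K_0,\tau-K_0]$. By \eqref{peak} and \eqref{tail}, $Y(t)\le Ce^{(\lambda+1)(t-L)}$ on $[\tau-K_0,L-K/2]$. With $\gamma=\min\{1,\lambda-1\}$ we thus have
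\[
Y(t)\le C\bigl(e^{-\gamma|t|}+e^{-\gamma(L-t)}\bigr)\qquad\text{on }[t_*-\tau,L-K/2].
\]
Recall that $Q(t)=1+B\int_{t_*-\tau}^{t-\tau}Y$. By \eqref{limit} and dominated convergence,
\begin{equation}\label{flat}
Q=B\,(M(\theta)+o(1)),\qquad0<Q'\le CBe^{-\gamma K/2}\qquad\text{on }[\tau+K,\ L+\tau-K/2].
\end{equation}

\step{4}{The return.}

By \eqref{flat}, the function $\omega\mapsto\log Q(t_*+\omega)-\omega$ strictly decreases for $|\omega-L-\tau|\le K/2$. It has exactly one zero $\omega(\phi,\tau)$ there, which satisfies \eqref{omega}. This zero, and hence $R$, depends continuously on $(\phi,\tau)$. The interval $[t_*+\omega-\tau_2,t_*+\omega]$ lies in the one in \eqref{flat}. So $R(\phi,\tau)$ has Lipschitz constant at most $Ce^{-\gamma K/2}\le s^{-2}$, and it belongs to $S$.

If $R(\phi,\tau)=\phi$, then $x(t+\omega)=x(t)$ on the initial interval, and so for all $t$. By Step 1, $x(\theta_1-1)\le C$. By \eqref{desc}, \eqref{asc} and \eqref{peak}, the set of $t\in[t_*,t_*+\omega]$ with $x(t)=x(\theta_1-1)$ has bounded diameter. If $x$ had a period $\omega/l$ with $l\ge2$, this diameter would be at least $\omega/2$, which tends to infinity. Hence $\omega$ is minimal.
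\end{proof}

\begin{proposition}\label{stab}
For large $\rho$, every periodic solution given by Proposition \ref{return} is fully stable.
\end{proposition}

\begin{proof}
Take a sequence of such solutions $q=x$ with $\rho\to\infty$ and $\theta\to\bar\theta$. We verify the hypotheses of Proposition \ref{crit}. Let $V$ solve \eqref{V} with $|z|\le2$ and with an initial function of norm at most $1$. Put $t_1=t_*+\omega-\tau=L-K+O(1)$.

\step{1}{The trough.}

By \eqref{desc}, $|f'(q(u))|\le Ce^u(f\circ q)'(u)$ on $[t_*-\tau,-K_0]$. Hence
\[
\int_{t_*-\tau}^t|f'(q)|\le CY(t)\qquad(t\le-K_0).
\]
Insert this in \eqref{V}. We obtain $|V|\le1+CQ'$, first on $[t_*,-K_0]$, where this bound is $O(1)$, and then on $[t_*,\tau-K_0]$. In particular, the integral of $|f'(q)V|$ over $[t_*-\tau,-K_0]$ is $O(1)$.

On $[-K_0,K_0]$ we have $|f'(q)|\le C(e^{-K_0}+r)^{-2}$, and $|V|\le C(1+r')$ by \eqref{r}. So the integral of $|f'(q)V|$ over this interval is $O(1)$ too. On $[K_0,\tau-K_0]$, \eqref{asc} gives $|V|\le Ce^tq'\le Cq^{1/\lambda}q'$. Thus, for $K_0\le t\le\tau-K_0$,
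\begin{equation}\label{lin1}
\int_t^{\tau-K_0}|f'(q)V|\le C\int_{q(t)}^\infty\xi^{1/\lambda-2}\,d\xi\le Ce^{-(\lambda-1)t}.
\end{equation}

\step{2}{The rest of the period.}

By \eqref{peak} and $f'(\xi)=O(\xi^{-2})$,
\[
B\int_{\tau-K_0}^{\tau+K}|f'(q)|\le CB^{-1}e^{2\tau+2K}=Ce^{\tau+2K-L}=o(1).
\]
On $[\tau+K,t_1]$, \eqref{flat} gives $q'\le-q/2$. Moreover $q(t_1)=q(t_*-\tau)\ge\frac12e^{\tau+K}\ge e^s$. As $f$ decreases on $[e^s,\infty)$ and $\rho f\le1$ there,
\[
B\int_{\tau+K}^{t_1}|f'(q)|\le2B\int_{q(t_1)}^\infty\frac{|f'(\xi)|}{\xi}\,d\xi\le\frac{2Bf(q(t_1))}{q(t_1)}\le4e^{-K}.
\]
Together,
\begin{equation}\label{lin2}
B\int_{\tau-K_0}^{t_1}|f'(q)|=o(1).
\end{equation}

\step{3}{The operators $\ell$ and $N$.}

Let $W$ be the maximum of $|V|$ on $[t_*,t_*+\omega]$. By \eqref{V}, Step 1 and \eqref{lin2}, we have $W\le CB+o(1)W$. So $W\le CB$. Then \eqref{lin1} and \eqref{lin2} give
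\begin{equation}\label{lin3}
\int_K^{t_1}|f'(q)V|=o(1).
\end{equation}
Since $Be^{-\omega}\to1/M(\bar\theta)$, we have $\|\ell(z)\|=O(1)$. Since $t_1-\tau\ge K$, \eqref{lin3} gives $\|N(z)\|=o(1)$.

For the initial function $\one$ we have $V=1+zV_1$ on $[t_*-\tau,K]\subset[t_*-\tau,t_*+\tau]$, with $V_1$ real and independent of $z$. By \eqref{lin3},
\[
\ell(z)\one=\alpha_1z+\alpha_2z^2+o(1),\qquad\alpha_1=Be^{-\omega}\int_{t_*-\tau}^Kf'(q),\quad\alpha_2=Be^{-\omega}\int_{t_*-\tau}^Kf'(q)V_1 .
\]
On this interval $q(t)\ge C^{-1}e^{|t|}$, and so $|f'(q(t))|\le Ce^{-2|t|}$. By \eqref{limit} and dominated convergence, $\alpha_1\to A(\bar\theta)/M(\bar\theta)$. This limit lies in $(0,1)$ by Lemma \ref{window}. Hence Proposition \ref{crit} applies with $\alpha_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\rho=b/a$ be large, and put
\[
\omega_1=\max_{\phi\in S}\omega(\phi,\tau_1),\qquad\omega_2=\min_{\phi\in S}\omega(\phi,\tau_2).
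\]
By \eqref{omega} and $M(\theta_2)>M(\theta_1)$, we have $\omega_2-\omega_1\ge\theta_2-\theta_1$. Also $\omega_2\le2L$ and $\tau_1\le L$.

We check the hypothesis of Lemma \ref{count}. Let $a\in I_j$, and let $\Pi$ be the nearest point projection of $\R$ onto $[\tau_1,\tau_2]$. By Schauder's theorem, the map
\[
(\phi,\tau)\mapsto\bigl(R(\phi,\tau),\ \Pi(a-j\omega(\phi,\tau))\bigr)
\]
has a fixed point in $S\times[\tau_1,\tau_2]$. If $a-j\omega<\tau_1$ at this point, then $\tau=\tau_1$ and $a<\tau_1+j\omega_1$, contrary to $a\in I_j$. In the same way $a-j\omega>\tau_2$ is impossible. Hence $\tau+j\omega=a$. The corresponding periodic solution is fully stable by Proposition \ref{stab}.

For $a\ge2L$, Lemma \ref{count} now gives at least $[a(\theta_2-\theta_1)/(8L^2)]$ stable periodic orbits. The theorem follows with $\kappa=\min\{(\theta_2-\theta_1)/8,\,1/2\}$, since for $a<2L$ the asserted number is $0$.
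\end{proof}

\subsection{Examples}

For the two functions in \eqref{proto}, the quantity $\xi f'(\xi)/f(\xi)$ equals
\[
k-\frac{n\xi^n}{1+\xi^n}\qquad\text{and}\qquad k-n\xi^n,
\]
respectively. So the first satisfies (H) with $\nu=n-k$ if $n>k+1$. The second satisfies (H) with $\nu=\infty$ for all $k,n>0$. Thus Theorem \ref{thmC} applies to the equations of Nicholson and Lasota, and to the Allee effect nonlinearity $\xi^2/(1+\xi^n)$ with $n>3$.

For $n>k$ both functions are unimodal and satisfy (F). Let $g(\xi)=\xi^k$ on $[0,1)$ and $g=0$ on $(1,\infty)$. As $n\to\infty$, both functions converge to $g$, together with their derivatives, uniformly on compact subsets of $(0,\infty)\setminus\{1\}$. Hence they are $\eps$-close to $g$ for large $n$. The integral in Theorem \ref{thmB} diverges exactly when $k\le1$.

\begin{proof}[Proof of Corollary \ref{corMG}]
Parts (i) and (ii) follow from the above and Theorems \ref{thmB} and \ref{thmC}. For (iii), let $q\ge0$ be a nonconstant periodic solution of \eqref{resc}. It is positive, because $e^tq(t)$ is nondecreasing. The equation at the extrema gives $\max q=\rho f(\xi')$ and $\min q=\rho f(\xi'')$, with $\xi'\neq\xi''$ in the range of $q$. If $\rho\le1$, then $\max q<\xi'$, which is impossible. If $n\le2$, then $|\xi f'(\xi)/f(\xi)|<1$ for all $\xi>0$, and we reach the contradiction
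\[
\log\frac{\max q}{\min q}<\Bigl|\log\frac{\xi'}{\xi''}\Bigr|\le\log\frac{\max q}{\min q}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} V.~V. Alekseev, M.~M. Preobrazhenskaia, Analysis of the asymptotic convergence of periodic solution of the Mackey--Glass equation to the solution of the limit relay equation, Teoret. Mat. Fiz. 220 (2024), 213--236.

\bibitem{BKV} F.~A. Bartha, T. Krisztin, A. V\'igh, Stable periodic orbits for the Mackey--Glass equation, J. Differential Equations 296 (2021), 15--49.

\bibitem{BK} G. Benedek, T. Krisztin, Connecting orbits for delay differential equations with unimodal feedback, arXiv:2510.04505.

\bibitem{BKS} G. Benedek, T. Krisztin, R. Szczelina, Stable periodic orbits for delay differential equations with unimodal feedback, arXiv:2407.18016.

\bibitem{DVLGW} O. Diekmann, S.~A. van Gils, S.~M. Verduyn Lunel, H.-O. Walther, Delay Equations, Springer, New York, 1995.

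\bibitem{DH} V. Duruisseaux, A.~R. Humphries, Bistability, bifurcations and chaos in the Mackey--Glass equation, arXiv:2203.00181.

\bibitem{GBN} W.~S.~C. Gurney, S.~P. Blythe, R.~M. Nisbet, Nicholson's blowflies revisited, Nature 287 (1980), 17--21.

\bibitem{HVL} J.~K. Hale, S.~M. Verduyn Lunel, Introduction to Functional Differential Equations, Springer, New York, 1993.

\bibitem{HLM} O. H\'enot, J.-P. Lessard, J.~D. Mireles James, The Mackey--Glass equation is chaotic, arXiv:2612.30419.

\bibitem{IL} A.~F. Ivanov, J. Losson, Stable rapidly oscillating solutions in delay differential equations with negative feedback, Differential Integral Equations 12 (1999), 811--832.

\bibitem{Ka} S.~A. Kashchenko, Asymptotics of relaxation oscillations in systems of differential-difference equations with a compactly supported nonlinearity I, Differential Equations 31 (1995), 1275--1285.

\bibitem{Kr} T. Krisztin, Periodic solutions with long period for the Mackey--Glass equation, Electron. J. Qual. Theory Differ. Equ. 2020, No. 83, 1--12.

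\bibitem{LML} J. Losson, M.~C. Mackey, A. Longtin, Solution multistability in first-order nonlinear differential delay equations, Chaos 3 (1993), 167--176.

\bibitem{MG} M.~C. Mackey, L. Glass, Oscillation and chaos in physiological control systems, Science 197 (1977), 287--289.

\bibitem{SWLY} J. Sieber, M. Wolfrum, M. Lichtner, S. Yanchuk, On the stability of periodic orbits in delay equations with large delay, Discrete Contin. Dyn. Syst. 33 (2013), 3109--3134; arXiv:1101.1197.

\bibitem{St} D. Stoffer, Delay equations with rapidly oscillating stable periodic solutions, J. Dynam. Differential Equations 20 (2008), 201--238.

\bibitem{YP} S. Yanchuk, P. Perlikowski, Delay and periodicity, Phys. Rev. E 79 (2009), 046221.

\end{thebibliography}

\end{document}
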